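# The interior problem of tomography and the Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** An object supported in a convex body $\Omega\subset\mathbb R^d$ is integrated over the $k$-planes that meet a smaller convex body $U$. For origin-symmetric bodies we decide, for all $d$ and $k$, whether these data determine the object: they do exactly when a vector-valued norm of the two-weight Hilbert transform is at least $1$. In $\mathbb R^3$ this means that no ellipsoid fits between $U$ and $\Omega$. The ellipsoid criterion fails for general bodies in every dimension $d\ge4$, and for symmetric bodies when $d\ge5$. For homothetic symmetric bodies it survives up to a dimension-free loss. We also prove stability estimates, which in the plane hold for every open set of lines that determines the object.

## 1. Introduction

Let $U\subset\operatorname{int}\Omega$ be convex bodies in $\mathbb R^d$, and let $1\le k\le d-1$. A **$k$-ghost** for $(U,\Omega)$ is a nonzero $f\in C_c^\infty(\operatorname{int}\Omega)$ whose integral vanishes over every affine $k$-plane meeting $U$. Ghosts are the objects invisible to a scanner with field of view $U$.

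### Previous results

Differentiated back-projection reduces limited-data problems to truncated Hilbert transforms on single lines. This gives uniqueness when the field of view extends beyond the object [8], or when the object is known on part of it [12]. Al-Aifari, Defrise and Katsevich [1] found the exponential decay rate of the singular values in the first case. Lower bounds for the one-dimensional operators are in [2]. Logarithmic stability for certain restricted sets of hyperplanes is proved in [7].

Without such prior knowledge, the line-by-line method gives no uniqueness. Radial ghosts exist for concentric balls [14, §VI.4], and hence whenever an ellipsoid $E$ satisfies $U\subset E\subset\operatorname{int}\Omega$. Boman conjectured that planar ghosts always exist [5, Conjecture 1.2]. Hägg [9] recently disproved this: **in the plane, a ghost exists if and only if an ellipse fits between the two bodies.** His proof uses pencils of two self-adjoint operators and is specific to the plane. I know of no earlier necessary and sufficient condition for $d\ge3$.

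### New results

Take nodes $s_0<t_0<\dots<s_m<t_m$, and put $D(t)=\prod_j(t-s_j)(t-t_j)$. Summing residues gives
$$\sum_i\frac{\sigma(t_i)}{|D'(t_i)|}=\sum_j\frac{\sigma(s_j)}{|D'(s_j)|}\qquad(\deg\sigma\le2m).\tag{1.1}$$
Therefore the map
$$O:\big(p(s_j)|D'(s_j)|^{-1/2}\big)_j\longmapsto\big(p(t_i)|D'(t_i)|^{-1/2}\big)_i\qquad(\deg p\le m)$$
is orthogonal. By Lagrange interpolation its entries have the form $\alpha_i\beta_j/(t_i-s_j)$. We call $O$ a **discrete Hilbert transform**. Reflecting the nodes shows that $O^T$ is also one, up to reordering.

For origin-symmetric bodies with support functions $h_U,h_\Omega$, define
$$\mathcal H(U,\Omega)^2=\sup_O\ \sup_{x_j\in\mathbb R^d}\ \frac{\sum_i h_U\big(\sum_jO_{ij}x_j\big)^2}{\sum_jh_\Omega(x_j)^2}.$$
Let $\Delta(U,\Omega)$ be the least $\gamma$ such that $U\subset E\subset\gamma\Omega$ for some centred ellipsoid $E$. Orthogonality gives $\mathcal H\le\Delta$.

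**Theorem 1.** *Let $U\subset\operatorname{int}\Omega$ be origin-symmetric convex bodies in $\mathbb R^d$, and let $1\le k\le d-1$. A $k$-ghost exists if and only if $\mathcal H(U,\Omega)<1$.*

In particular, the answer does not depend on $k$. If $\mathcal H>1$, mollification shows that the data determine every distribution supported in $\Omega$.

**Theorem 2.** *In $\mathbb R^3$ we have $\mathcal H=\Delta$. Thus, for symmetric bodies, the interior problem for lines or for planes has a ghost if and only if some ellipsoid satisfies $U\subset E\subset\operatorname{int}\Omega$.*

**Theorem 3.** *For every $d\ge4$ there are smooth, strictly convex bodies $U\subset\operatorname{int}\Omega$ that have $k$-ghosts for all $k$, although no ellipsoid lies between them. For $d\ge5$ they can be chosen origin-symmetric.*

**Theorem 4.** *Let $U$ be origin-symmetric, in any dimension. If $(U,\lambda U)$ has a ghost, then an ellipsoid lies between $U$ and $\lambda^2U$. If $U$ is the unit ball of $\ell_p^d$, then $(U,\lambda U)$ has a ghost if and only if $\lambda>d^{|1/p-1/2|}$.*

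For example, for concentric parallel cubes in $\mathbb R^3$, interior X-ray data determine the whole object exactly when the ratio of the sides is at most $\sqrt3$.

In the last theorem, $R$ is the hyperplane transform and $\|\cdot\|$ is the $L^2$ norm.

**Theorem 5.** *Let $\Omega$ be a convex body and $M$ an open set of hyperplanes. Let $S$ consist of the hyperplanes that meet $\Omega$ and are not in $M$. Assume one of the following.*

*(a) $U\subset\operatorname{int}\Omega$ are origin-symmetric, $\mathcal H(U,\Omega)>1$, and $M$ consists of the hyperplanes meeting $\operatorname{int}U$.*

*(b) $d=2$, and no nonzero distribution $f$ supported in $\Omega$ has $Rf=0$ on $M$.*

*Then all nonzero $f\in H^1(\mathbb R^d)$ supported in $\Omega$ satisfy*
$$\|Rf\|_{L^2(M)}\ge c\,e^{-C\|f\|_{H^1}/\|f\|}\,\|f\|.\tag{1.2}$$
*If $G$ is a bounded open set whose closure meets no hyperplane of $S$, then for some $\beta>0$,*
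$$\|f\|_{H^{(1-d)/2}(G)}\le C\|Rf\|_{L^2(M)}^\beta\|f\|^{1-\beta}.\tag{1.3}$$

I do not decide whether the ellipsoid criterion holds for nonsymmetric bodies in $\mathbb R^3$ or for symmetric bodies in $\mathbb R^4$.

## 2. Bands and plurisubharmonic functions

A **band** $[a,b]$ on $\mathbb R^n$ is a pair of continuous, even, 2-homogeneous functions $a\le b$. On the closed cone $\mathcal C=\{\lambda x:\lambda\in\mathbb C,\ x\in\mathbb R^n\}$, define the continuous function
$$N(\lambda x)=\max_{a(x)\le y\le b(x)}y\operatorname{Im}\lambda^2.$$
The band is **admissible** if some even plurisubharmonic (psh) function $v\not\equiv-\infty$ on $\mathbb C^n$ satisfies $v\le N$ on $\mathcal C$. If the band contains a quadratic form $q$, one can take $v=\operatorname{Im}q$.

A **loop of degree $m$** is a polynomial $Z(\zeta)=\sum_0^mc_j\zeta^j$ with $c_j\in\mathbb C^n$ and $c_{m-j}=\overline{c_j}$. On the unit circle $\mathbb T$ we have $Z=\zeta^{m/2}\xi$ with $\xi$ real. For a scalar function $\psi$,
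$$N(\sqrt\psi\,Z)=\max\big(a(\xi)g,\ b(\xi)g\big),\qquad g=\operatorname{Im}(\psi\zeta^m).\tag{2.1}$$
We write $\int_{\mathbb T}$ for the mean over $\mathbb T$. The dot product is always bilinear.

Two facts will be used repeatedly. First, if $v$ is even and psh and $\psi,Z$ are holomorphic, then $v(\sqrt\psi Z)$ is subharmonic or $\equiv-\infty$. At a zero $\zeta_0$ of $\psi$, this follows by substituting $\zeta=\zeta_0+\eta^2$.

Second, let $a\le b$ be bounded functions on a finite measure space, and let $\mathcal M$ be a subspace of real $L^1$. The minimax theorem gives
$$\inf_{g\in g_0+\mathcal M}\int\max(ag,bg)=\max\Big\{\int\sigma g_0:\ a\le\sigma\le b,\ \sigma\perp\mathcal M\Big\},\tag{2.2}$$
where $\max\emptyset=-\infty$. Such duality is familiar from polynomial hulls with convex fibres [3].

Now define
$$u(z)=\inf\int_{\mathbb T}N(\sqrt\psi\,Z).$$
The infimum is over loops of positive degree with $Z(0)=z$ and polynomials with $\psi(0)=1$. The next proof adapts the disc method of Poletsky [15] and Bu–Schachermayer [6].

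**Lemma 6.** *The function $u$ is the largest even psh function, possibly $\equiv-\infty$, with $u\le N$ on $\mathcal C$. It is 2-homogeneous. For real $X,V$ and complex $\lambda,\mu$,*
$$u(\lambda X+\mu V)\le N(\lambda X)+N(\mu V)+C|X||V||\operatorname{Im}\lambda\mu|.\tag{2.3}$$

*Proof.* Evenness and homogeneity are immediate. Varying $c_0$ and $c_m=\overline{c_0}$ shows that $u$ is upper semicontinuous. By the sub-mean inequality, $u$ dominates every even psh function that is at most $N$ on $\mathcal C$.

For $z\in\mathcal C$, take $Z=z+\bar z\zeta=z(1+e^{i\alpha}\zeta)$. Let $\psi$ approximate $(1+re^{i\alpha}\zeta)^{-2}$, and let $r\uparrow1$. Bounded convergence gives $u(z)\le N(z)$.

To prove that $u$ is psh, let $z(\eta)=z_0+\eta z_1$, and let $g>u(z(\cdot))$ be continuous on $\mathbb T$. By compactness, $\mathbb T$ splits into finitely many arcs with the following property. On each arc, one fixed choice of $m,\psi,c_1,\dots,c_{m-1}$, together with $c_0=z(\eta)$, gives an integral less than $g(\eta)$. Replacing $\zeta$ by suitable powers, we may use the same $m$ on all arcs.

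The middle coefficients of $Z$ and the coefficients of $\psi$ are now step functions of $\eta$. Replace them by Fejér means of high order. This preserves $c_{m-j}=\overline{c_j}$ and gives Laurent polynomials $Z(\eta,\zeta)$, $\psi(\eta,\zeta)$ with
$$\int_{\mathbb T}\int_{\mathbb T}N(\sqrt\psi Z)<\int_{\mathbb T}g.$$
For large $L$, $Z(\eta,\eta^L)$ is a loop of degree $mL$ with constant term $z_0$, and $\psi(\eta,\eta^L)$ is a polynomial with constant term $1$. The curves $(\eta,\eta^L)$ equidistribute in $\mathbb T^2$. Hence $u(z_0)\le\int_{\mathbb T}g$, and $u$ is psh.

Finally, suppose $\operatorname{Re}z$ and $\operatorname{Im}z$ span a plane $\Pi$, and take $Z=z+\bar z\zeta$. Apply (2.1) and (2.2) with $g_0=\operatorname{Im}\zeta$, and with $\mathcal M$ spanned by the frequencies $|j|\ge2$. The functions $\sigma$ that occur are $q(\xi)$, where $q$ is a quadratic form on $\Pi$ with $a\le q\le b$. Since $\int_{\mathbb T}\zeta q(\xi)=\int_{\mathbb T}q(Z)=q(z)$, we get
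$$u(z)\le\max_q\operatorname{Im}q(z).$$
Expanding $q(\lambda X+\mu V)$ proves (2.3) when $X,V$ are independent and $\lambda/\mu\notin\mathbb R$. The sub-mean inequality extends it to all $\lambda,\mu$. For dependent $X,V$ it follows from $u\le N$. ∎

By homogeneity and upper semicontinuity, the band is admissible exactly when $u(0)=0$.

**Proposition 7.** *The following are equivalent.*

1. *The band is admissible.*
2. *$\int_{\mathbb T}N(\sqrt\psi Z)\ge0$ for all loops $Z$ and all polynomials $\psi$ with $\psi(0)=0$.*
3. *For every $m$ and every polynomial $\xi:\mathbb R\to\mathbb R^n$ of degree $\le m$, some real polynomial $\sigma$ of degree $\le2m$ satisfies $a(\xi)\le\sigma\le b(\xi)$.*
4. *$\sum_ia((Ox)_i)\le\sum_jb(x_j)$ for all discrete Hilbert transforms $O$ and all $x_j\in\mathbb R^n$.*

*Proof.* (1)⇒(2) is the sub-mean inequality for $u(\sqrt\psi Z)$. For the converse, a nonzero loop with $Z(0)=0$ equals $\zeta Z_1$ for a loop $Z_1$. So (2) gives $u(0)\ge0$.

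By (2.1) and (2.2), condition (2) says that along each loop of degree $m$, some trigonometric polynomial of degree $\le m$ lies between $a(\xi)$ and $b(\xi)$. Write $\zeta=e^{2i\theta}$. Then $\xi$ and this trigonometric polynomial are real forms of degrees $m$ and $2m$ in $(\cos\theta,\sin\theta)$. Dehomogenizing gives (2)⇔(3).

For (3)⇒(4), interpolate $\xi(s_j)=|D'(s_j)|^{1/2}x_j$ and apply (1.1).

For (4)⇒(3), note that (1.1) is the only constraint on the values of $\sigma$ at $2m+2$ points. Condition (4), for $O$ and $O^T$, says that this constraint can be met with values in the prescribed intervals. Helly's theorem in dimension $2m+1$ and compactness give (3). ∎

**Lemma 8.** *Widen an admissible band to $[a-\varepsilon|x|^2,\ b+\varepsilon|x|^2]$, where $\varepsilon>0$, and let $N$ refer to the wider band. There is an even entire function $\Phi\not\equiv0$ such that, for every $K$,*
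$$|\Phi(\lambda X+\mu V)|\le\frac{C_K\exp\{N(\lambda X)+N(\mu V)+C|X||V||\operatorname{Im}\lambda\mu|\}}{(1+|\lambda X+\mu V|)^K}.\tag{2.4}$$

*Proof.* Let $u$ belong to the original band. By Hörmander's theorem [11, §4.4], some entire $\Phi_0\not\equiv0$ satisfies
$$\int|\Phi_0|^2e^{-2u}(1+|z|^2)^{-3n}<\infty.$$
So $|\Phi_0(z)|$ is at most a polynomial in $|z|$ times the supremum of $e^u$ over the ball $B(z,(1+|z|)^{-1})$. We may assume $\Phi_0$ is even, by passing to its even part or to $z_1$ times its odd part.

By (2.3), $u(x+iy)\le C|x||y|$. For real unit vectors $x$, the functions $\tau\mapsto\Phi_0(\sqrt\tau x)$ therefore have exponential type and a common polynomial bound on $\mathbb R$. By upper semicontinuity and homogeneity of $u$, their growth rates along $\pm i\mathbb R_+$ are at most $b(x)$ and $-a(x)$. Phragmén–Lindelöf gives
$$|\Phi_0(\sqrt\tau x)|\le C(1+|\tau|)^{C}e^{\max(a(x)\operatorname{Im}\tau,\ b(x)\operatorname{Im}\tau)}.$$

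Put $\Phi(z)=\Phi_0(z)\hat\phi(z\cdot z)$, where $0\ne\phi\in C_c^\infty(-\varepsilon,\varepsilon)$. For every monomial $z^\alpha$ of even degree, $\log|z^\alpha\Phi|\le N+C_\alpha$ on $\mathcal C$. Lemma 6 for the wider band now gives (2.4). ∎

## 3. Proof of Theorem 1

### A ghost gives an admissible band

Let $f$ be a $k$-ghost. Choose $\gamma<1$ with $U\cup\operatorname{supp}f\subset\gamma\Omega$. Put $l=d-k$ and
$$F(\xi,s)=\int\frac{f(x)\,dx}{(s-x\cdot\xi)^l}.$$
For $|\xi|=1$ and $\pm\operatorname{Im}s>0$,
$$F(\xi,s)=c\int_0^{\pm\infty}r^{l-1}\hat f(r\xi)e^{irs}\,dr.$$
So $F$ is uniformly bounded and has continuous boundary values $F_\pm$. They satisfy
$$F_++(-1)^lF_-=c\int_{\mathbb R}|r|^{l-1}\hat f(r\xi)e^{irs}\,dr=:g(\xi,s).$$

Fix $x_0\in U$. By the Fourier slice theorem, the integral of $f$ over a $k$-plane $x_0+\mathcal V$ is a nonzero multiple of the integral of $g(\xi,x_0\cdot\xi)$ over the unit sphere of $\mathcal V^\perp$. An even continuous function with zero integral over all great $(l-1)$-spheres is zero [10]. Hence $F_+=(-1)^{l+1}F_-$ for $|s|<h_U(\xi)$.

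The product $F(\xi,s)F(\xi,-s)$ therefore has no jump on this interval. It is even in $s$, so it equals $\Psi(\xi,s^2)$. Here $\Psi(\xi,\cdot)$ is uniformly bounded and holomorphic off $[h_U(\xi)^2,\gamma^2h_\Omega(\xi)^2]$. At infinity,
$$y^{l-1}\Psi(\xi,y)=\sum_{j\ge0}P_j(\xi)y^{-j-1},$$
where $P_j$ is a homogeneous polynomial of degree $2j$ and $|P_j(z)|\le C^{j+1}|z|^{2j}$. Some moment of $f$ is nonzero, so some $P_j$ is nonzero.

Thus $\Phi=\sum_j(-i)^jP_j/j!$ is even, entire and nonzero, and
$$\Phi(\lambda\xi)=\frac1{2\pi i}\oint e^{-i\lambda^2y}y^{l-1}\Psi(\xi,y)\,dy.$$
Shrinking the contour to the interval gives $|\Phi|\le Ce^N$ on $\mathcal C$ for the band $[h_U^2,\gamma^2h_\Omega^2]$. This band is therefore admissible, and Proposition 7 gives $\mathcal H\le\gamma<1$.

### An admissible band gives a ghost

This step needs no symmetry. Identify $\mathbb R^d$ with $\{X_0=1\}\subset\mathbb R^{1+d}$.

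**Proposition 9.** *Let $[a,b]$ be an admissible band on $\mathbb R^{1+d}$. Suppose that $b<0$ on $U$, and that $a(X)>0$ whenever $X$ is not a real multiple of a point of $\operatorname{int}\Omega$. Then $(U,\Omega)$ has a $k$-ghost for every $1\le k\le d-1$.*

*Proof.* The hypotheses survive a slight widening of the band, so we may take $\Phi$ as in (2.4). Let $\Gamma$ run along the axes from $-i\infty$ to $0$ to $+\infty$. Define
$$f(X)=\int_\Gamma\Phi(\lambda X)\lambda^{k+1}\,d\lambda,\qquad X_0=1.$$
By (2.4) and Cauchy's estimates, all derivatives of $\Phi$ decrease rapidly on the real and imaginary subspaces. So $f$ is smooth. If $a(X)\ge0$, the integrand decreases rapidly throughout the fourth quadrant, and $f(X)=0$. Thus $f\in C_c^\infty(\operatorname{int}\Omega)$.

Let $X\in U$, and let $\mathcal V\subset\{X_0=0\}$ be a subspace of dimension $j\le k$. For $\mu$ in the open fourth quadrant, put
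$$h(\lambda)=\mu^j\int_{\mathcal V}\Phi(\lambda X+\mu V)\,dV.$$
Since $a(V)\ge c|V|^2$, the integrand has Gaussian decay. The right side is holomorphic in $\mu$ and invariant under positive scaling of $\mu$, so it does not depend on $\mu$. It is even in $\lambda$. By (2.4), $h(\lambda)=H(\lambda^2)$ with $H$ entire of exponential type.

For $0\ne\lambda\in\Gamma$, let $\mu=\lambda e^{\pm i\beta}$ tend to $\lambda$ within the quadrant. The exponent in (2.4) is
$$|\lambda|^2\big(-a(V)\sin2\beta+C|X||V|\sin\beta\big),$$
which is bounded above uniformly in $V$ and small $\beta$. Dominated convergence gives
$$h(\lambda)=\lambda^j\int_{\mathcal V}\Phi(\lambda(X+V))\,dV.$$
Consequently $H$ decreases rapidly on $\mathbb R$, and
$$\int_{X+\mathcal V}f=\int_\Gamma H(\lambda^2)\lambda^{k+1-j}\,d\lambda.\tag{3.1}$$

Next take $\lambda=\sqrt r\,e^{i\pi/4}$ and $\mu=e^{-i\pi/4}$. Then $\lambda\mu$ is real, so (2.4) gives $|H(ir)|\le Ce^{b(X)r}$. By Paley–Wiener,
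$$H(\tau)=\int e^{-i\tau y}\nu(y)\,dy,\qquad\nu\in C_c^\infty(-\infty,0).$$
For $j=k$, the integral (3.1) equals $\pi\nu(0)=0$, as required.

It remains to arrange $f\ne0$. We may multiply $\Phi$ by any nonzero even polynomial, since this preserves (2.4). Take $j=k-1$, and choose $X\in U$ and $\lambda_0>0$ with $\Phi(\lambda_0X)\ne0$. The function $V\mapsto\Phi(\lambda_0X+\mu V)$ is nonzero with Gaussian decay, so it has a nonzero moment. On $\lambda_0X+\mu\mathcal V$ the zeroth coordinate $z_0$ is a nonzero constant, so each monomial in $V$ is the restriction of an even polynomial. We can therefore arrange $h\not\equiv0$, that is, $\nu\ne0$.

Now replace $\Phi$ by $z_0^{2m}\Phi$. Then (3.1) becomes
$$\tfrac12\int_{\mathbb R}H(\tau)(\tau-i0)^{m+1/2}\,d\tau=c_m\int\nu(y)|y|^{-m-3/2}\,dy,\qquad c_m\ne0.$$
By Weierstrass approximation in the variable $1/y$, this is nonzero for some $m\ge0$. ∎

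Suppose now that $\mathcal H=\mathcal H(U,\Omega)<1$. The norms dual to $h_U,h_\Omega$ are the gauges $\|\cdot\|_U,\|\cdot\|_\Omega$. Taking transposes gives
$$\sum_i\|(Ox)_i\|_\Omega^2\le\mathcal H^2\sum_j\|x_j\|_U^2.$$
By Proposition 7, the band $[\mathcal H^{-2}\|x\|_\Omega^2,\ \|x\|_U^2]$ is admissible. Regard it as a band on $\mathbb R^{1+d}$ and subtract $\rho X_0^2$, where $1<\rho<\mathcal H^{-2}$. Subtracting a quadratic form preserves admissibility, and the resulting band satisfies Proposition 9. This proves Theorem 1. ∎

## 4. Dimension three

Theorem 2 follows by applying the next proposition to the band $[h_U^2,\mathcal H^2h_\Omega^2]$.

**Proposition 10.** *Every admissible band on $\mathbb R^3$ contains a quadratic form.*

*Proof.* **Step 1: cubic curves.** Let $E\subset\mathbb{CP}^2$ be a smooth real cubic with two real components. We first find a quadratic form that lies in the band along $E(\mathbb R)$.

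Write $E=\mathbb C/(L\mathbb Z+4i\mathbb Z)$, with real components $\operatorname{Im}\zeta=\pm1$. Holomorphic line bundles on an annulus are trivial. So near the strip $|\operatorname{Im}\zeta|\le1$, the parametrization of $E$ lifts to an $L$-periodic holomorphic map $X(\zeta)\in\mathbb C^3\setminus0$. On the boundary lines, $X=\rho\xi$ with $\xi$ a real unit vector and $\rho^2=X\cdot X$.

Let $\psi$ be a Laurent polynomial in $e^{2\pi i\zeta/L}$, and put
$$\kappa(\zeta)=i\sinh(\pi\zeta/2)\,e^{-\varepsilon^2\zeta^2}\psi(\zeta).$$
The function $u(\sqrt\kappa X)$ is subharmonic and bounded above on the strip, and it vanishes at $0$. On the lines $\zeta=t\pm i$, harmonic measure from $0$ is $dt/(4\cosh(\pi t/2))$, while $i\sinh(\pi\zeta/2)=\mp\cosh(\pi t/2)$. Therefore
$$\sum_\pm\int_{\mathbb R}\ \max_{a(\xi)\le y\le b(\xi)}y\operatorname{Im}\big(\mp\psi\rho^2e^{-\varepsilon^2(t\pm i)^2}\big)\,dt\ge0.$$
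Replacing the exponential by $e^{-\varepsilon^2t^2}$ changes this by $O(1)$. Multiply by $\varepsilon$ and let $\varepsilon\to0$. We obtain
$$\int\max\big(a(\xi)g,\ b(\xi)g\big)\,dt\ge0,\qquad g=\mp\operatorname{Im}(\psi\rho^2),$$
where the integral runs over one period of both lines.

By (2.2), some $\sigma$ with $a(\xi)\le\sigma\le b(\xi)$ annihilates all these $g$. So $\int\sigma\rho^2\psi\,d\zeta$ takes the same value on the two lines, for every $\psi$. Comparing Fourier coefficients shows that $\sigma\rho^2$ is the boundary value of a bounded periodic holomorphic function $H$ on the strip.

The function $H/(X\cdot X)$ has real boundary values $\sigma$. By reflection it extends meromorphically to $E$, with poles bounded by the degree-six divisor $\{z\cdot z=0\}$. By Riemann–Roch such functions form a six-dimensional space, so they are exactly the functions $q(z)/(z\cdot z)$ with $q$ quadratic. The real part of the resulting $q$ lies in the band along $E(\mathbb R)$.

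**Step 2: seven points.** Consider the union of a smooth real conic with real points and a real line not tangent to it. This union is a limit of smooth cubics with two real components. If the line and conic have no common real point, any small smooth real perturbation works. Otherwise use $y(x^2+y^2-1)=\eta$ in suitable coordinates.

The forms given by Step 1 stay bounded in this limit, because the real points of the union include six smooth points that lie on no conic. So some quadratic form lies in the band along the union.

Any seven generic points of $\mathbb{RP}^2$ lie on such a union, with five on the conic and two on the line. Quadratic forms on $\mathbb R^3$ make up a six-dimensional space. Helly's theorem therefore gives a form lying in the band at any finite generic set of points. Exhaust a countable dense generic set and use compactness. ∎

## 5. Proof of Theorem 4

We show that the Haar matrix is a limit of discrete Hilbert transforms, up to signs and order.

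For $\epsilon\in\{\pm1\}^r$ and small $\delta>0$, put $s_\epsilon=\sum_{l=1}^r\epsilon_l\delta^l$ and $A(t)=\prod_\epsilon(t-s_\epsilon)$. Let the $t_i$ be the roots of $A-A'$, that is, the solutions of
$$\sum_\epsilon\frac1{t-s_\epsilon}=1.$$
These interlace the $s_\epsilon$, and $|D'(s_\epsilon)|=A'(s_\epsilon)^2$. By Lagrange interpolation, the rows of $O$ are therefore the normalized vectors $\big(1/(t_i-s_\epsilon)\big)_\epsilon$, up to signs of rows and columns.

Let $\delta\to0$. The largest root tends to $2^r$, so its row tends to a constant vector. Each other root lies between the two halves of a cluster on which $\epsilon_1,\dots,\epsilon_{l-1}$ are fixed. The two halves lie at $c\pm\delta^l(1+O(\delta))$, and the nodes outside the cluster contribute $O(\delta^{1-l})$ to the sum. So the root is $c+o(\delta^l)$, and its row tends to the Haar function of that cluster.

Apply the Haar matrix to the vectors $x_\epsilon=2^{-r/2}\sum_l\epsilon_lv_l$. At level $l$ there are $2^{l-1}$ coefficients, each equal to $\pm2^{-(l-1)/2}v_l$. Using this matrix and its transpose, with $\mathcal H=\mathcal H(U,U)$, we get
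$$\mathcal H^{-2}\sum_lh_U(v_l)^2\le\mathbb E\,h_U\Big(\sum_l\epsilon_lv_l\Big)^2\le\mathcal H^2\sum_lh_U(v_l)^2.$$
So the type 2 and cotype 2 constants of the norm $h_U$ are at most $\mathcal H$. By Kwapień's theorem [13], the Banach–Mazur distance to Euclidean space is at most the product of these constants. Hence
$$\Delta(U,U)\le\mathcal H(U,U)^2.$$

By Theorem 1, $(U,\lambda U)$ has a ghost exactly when $\lambda>\mathcal H(U,U)$. This proves the first assertion. For the $\ell_p^d$ ball, taking $v_l=e_l$ gives $\mathcal H\ge d^{|1/p-1/2|}$. Comparison with the Euclidean ball gives $\Delta\le d^{|1/p-1/2|}$, so equality holds. ∎

## 6. Ghosts without ellipsoids

**Proposition 11.** *On $\mathbb R^5$ there are an admissible band $[a,b]$ and a quadratic form $B$ of signature $(1,4)$ such that no quadratic form lies in the band on the cone $\{B=0\}$.*

*Proof.* **Step 1: a system of quadrics.** Indices run modulo $5$. Let $p\in\mathbb C^5$, and let $T$ be a matrix with rows $v_j$ such that $T+T^{\mathsf T}=pp^{\mathsf T}$. These data are parametrized by $(p,T-T^{\mathsf T})\in\mathbb C^{15}$. Let $W$ be the space of quadratic forms $P$ whose associated bilinear forms satisfy
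$$P(e_j,e_j)=P(e_j,v_j)=0\quad\text{for all }j.$$
Since $P(p)=2\sum_jP(e_j,v_j)$, **every form in $W$ vanishes at $p$.**

In the local ring of $\mathbb{CP}^4$ at $[e_j]$, let $\mathfrak m_j$ be the maximal ideal. Let $I_j\subset\mathfrak m_j$ consist of the germs with zero derivative along $v_j$. If $v_j$ is not parallel to $e_j$, then $I_j=(t^2,y_1,y_2,y_3)$ in suitable coordinates. We want the following properties.

- **(i)** $\dim W=5$, and all $p_j\ne0$.
- **(ii)** The only common zeros of $W$ are $[p]$ and the $[e_j]$. At these points $W$ generates the maximal ideal and $I_j$, respectively.
- **(iii)** $W$ has a basis $q_0,\dots,q_4$ with $q_j\in\mathfrak m_jI_j$.

They hold for $p=(1,\dots,1)$ and $v_j=\frac12e_j+e_{j+1}+e_{j+2}$. In that case $W$ has the basis
$$g_j=z_j(z_{j+1}-z_{j+2}).$$
At a common zero, $z_j\ne0$ implies $z_{j+1}=z_{j+2}$. So if two coordinates are nonzero, all five are equal. At $[p]$ the differentials of the $g_j$ span the cotangent space. In the chart $z_0=1$, the $g_j$ generate the local ideal $(z_1-z_2,z_3,z_4,z_1^2)=I_0$, and $g_2\in\mathfrak m_0I_0$. Thus we can take $q_j=g_{j+2}$.

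Conditions (i)–(iii) are constructible. They are also open in the ordinary topology. Indeed, local generation is a maximal-rank condition and holds uniformly near the six points. Compactness excludes new zeros elsewhere. The kernel of the surjection $W\to I_j/\mathfrak m_jI_j\cong\mathbb C^4$ varies continuously. Hence (i)–(iii) hold outside an algebraic hypersurface, and so for a dense set of real parameters. For these the $q_j$ can be taken real.

Now consider
$$p=(2,2,-1,0,0),\qquad T=\begin{pmatrix}2&2&-2&1&-1\\2&2&-2&0&0\\0&0&\frac12&-1&1\\-1&0&1&0&0\\1&0&-1&0&0\end{pmatrix}.$$
Here $W$ consists of the symmetric matrices with zero diagonal that satisfy
$$2P_{01}-2P_{02}+P_{03}-P_{04}=0,\qquad P_{01}=P_{12},\qquad P_{03}=P_{23}=P_{24}=P_{04}.$$
These five equations are independent, so $W$ varies continuously near this parameter. It contains $(\sum z_j)^2-\sum z_j^2$, which has signature $(1,4)$. We can therefore fix nearby real parameters for which (i)–(iii) hold and $W$ contains a form $B$ of signature $(1,4)$.

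**Step 2: local substitutes for a quadratic form.** Put $q=(q_0,\dots,q_4)$ and $c_j=(z_j/p_j)^2$. We claim that
$$|q_j|^2|q_l|^2|c_j-c_l|\le C|q|^5\quad\text{on }\mathbb C^5.\tag{6.1}$$
By homogeneity it suffices to check this on the unit sphere, near the common zeros. Near $[p]$, (ii) gives $c_j-c_l=O(|q|)$. Near $[e_j]$, it gives $c_l=O(|q|)$ for $l\ne j$. There we also have $|q|\asymp|t|^2+|y|$, so (iii) gives $q_j=O(|q|^{3/2})$. This proves (6.1).

Cover $\mathbb C^5\setminus0$ by the six cones
$$A_*=\{|\omega\cdot\omega|>\tfrac14|\omega|^2\},\qquad A_j=\{|\omega\cdot\omega|<\tfrac34|\omega|^2,\ |\omega_j|>\tfrac14|\omega|\}.$$
On $q^{-1}(A_*)$ define $c_*=\sum q_j^2c_j/\sum q_j^2$. Let $\nu$ range over $*,0,\dots,4$. By (6.1),
$$|c_\nu-c_j|\le C_1|q|\qquad\text{if }q\in A_\nu\text{ and }|q_j|>|q|/4.\tag{6.2}$$
It follows that, on its domain $q^{-1}(A_\nu)$, each $c_\nu$ satisfies
$$c_\nu=O(|q|)\ \text{ near each }[e_j],\qquad c_\nu=c_0+O(|q|)\ \text{ near }[p].\tag{6.3}$$
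So the restriction of $c_*$ to $\mathbb R^5$ extends to a continuous 2-homogeneous function $c$ with $c(p)=1$.

**Step 3: a strictly psh function.** Let $\chi\ge0$ be a Schwartz function on the real quadratic forms that is positive exactly on the positive definite ones. Put
$$\varphi(\omega)=\int\big|\operatorname{Im}\sqrt{Q(\omega)}\big|\,\chi(Q)\,dQ.$$
The function $|\operatorname{Im}\sqrt t|$ is subharmonic, with Riesz measure supported exactly on $[0,\infty)$. So $\varphi$ is continuous, psh and positively 1-homogeneous. For real $\omega$,
$$\varphi(\tau\omega)\le C|\omega||\operatorname{Im}\tau|.\tag{6.4}$$

Let $\omega=x+iy\notin\mathcal C$, so that $x,y$ are independent. Then $Q\mapsto Q(\omega)$ maps onto $\mathbb C$, and a change of variables shows that $\varphi$ is smooth near $\omega$. Its Levi form at a vector $h$ is the integral of $|Q(\omega,h)|^2$ against a positive density on
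$$\{Q\text{ positive definite}:\ Q(x,y)=0,\ Q(x)>Q(y)\}.$$
This is a nonempty open subset of the hyperplane $Q(x,y)=0$. If the Levi form vanishes, the symmetric product of $\omega$ and $h$ is therefore a multiple of the symmetric product of $x$ and $y$. Since $\omega$ is proportional to neither $x$ nor $y$, unique factorization forces $h=0$. Thus $\varphi$ is strictly psh off $\mathcal C$.

**Step 4: gluing.** We glue by taking maxima, as in Richberg [16]. Choose smooth functions $\beta_\nu:\mathbb{CP}^4\to[0,1]$, supported in $A_\nu$, with $\max_\nu\beta_\nu=1$. For small $\kappa>0$, the function
$$\varphi_\nu=\varphi-\kappa(1-\beta_\nu)|\omega|$$
is psh on $A_\nu$. This is because, within $A_\nu$, the perturbation is supported where $|\omega\cdot\omega|\le\frac34|\omega|^2$.

Choose $L>2C_1/\kappa$. Off the six lines $\{q=0\}$, define
$$v(z)=\max_{\nu:\ q(z)\in A_\nu}\big[L\varphi_\nu(q(z))+\operatorname{Im}c_\nu(z)\big].$$
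By (6.2), a term with $\beta_\nu=0$ is smaller than a term with $\beta_{\nu'}=1$. So $v$ is locally a maximum of continuous psh functions. By (6.3) it extends continuously across the six lines, and the extension is even and psh.

For $z\in\mathcal C$ only the term $\nu=*$ occurs, and there $\beta_*=1$. By (6.4),
$$v(\lambda x)\le c(x)\operatorname{Im}\lambda^2+C_2|q(x)||\operatorname{Im}\lambda^2|.$$
Hence the band $[a,b]=[c-C_2|q|,\ c+C_2|q|]$ is admissible.

**Step 5: no quadratic form.** Suppose $P$ lies in this band on $\{B=0\}$. Since $B\in W$, this cone contains $p$, so $P(p)=c(p)=1$.

The cone also contains a smooth curve through $e_j$ with velocity $v_j$. Along it $q=O(t^2)$, so $P=O(t^2)$ by (6.3). Thus $P(e_j,e_j)=P(e_j,v_j)=0$ for every $j$. This means $P\in W$, and so $P(p)=0$, a contradiction. ∎

*Proof of Theorem 3.* Choose coordinates in which $B=X_0^2-x_1^2-\dots-x_4^2$. Regard $[a,b]$ as a band on $\mathbb R^{1+d}$ that is independent of any further variables. Then no polynomial of degree $\le2$ lies between $a(1,\theta)$ and $b(1,\theta)$ on $S^{d-1}$.

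For the symmetric statement, regard the band instead as a function of $x_1,\dots,x_5$. The same conclusion holds, since the even part of such a polynomial would give a quadratic form lying in the band on all of $\mathbb R^5$.

By compactness there are smooth functions $a'<a(1,\cdot)$ and $b'>b(1,\cdot)$ on $S^{d-1}$ that still have no such polynomial between them. In the symmetric case take them even. Put
$$U=\{r\theta:\ r\ge0,\ r^2\le1-\delta b'(\theta)\},\qquad\Omega=\{r\theta:\ r\ge0,\ r^2\le1-\delta a'(\theta)\}.$$
For small $\delta>0$ these bodies are smooth and strictly convex. The admissible band $|x|^2-X_0^2+\delta[a,b]$ then satisfies Proposition 9, so $k$-ghosts exist for all $k$.

An ellipsoid between $U$ and $\Omega$ would be within $O(\delta)$ of the unit ball. It would therefore have an equation $|x|^2-1+\delta P_\delta(x)=0$, where $P_\delta$ has degree $\le2$ and bounded coefficients. On the sphere this gives
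$$a'-O(\delta)\le P_\delta\le b'+O(\delta).$$
By compactness this is impossible for small $\delta$. ∎

## 7. Proof of Theorem 5

A **certificate** consists of a loop $Z$ of positive degree without zeros on $\mathbb T$, and a polynomial $P(\zeta,w)$ with $P(0,\cdot)=0$, such that
$$\operatorname{Re}P(\zeta,w)>0\quad\text{whenever }\zeta\in\mathbb T\text{ and }\{x\in\mathbb R^d:x\cdot Z(\zeta)=w\}\in S.$$

**A certificate exists in case (a).** By Proposition 7, the band $[h_U^2,h_\Omega^2]$ admits a loop $Z$ of positive degree and a polynomial $\psi$ with $\psi(0)=0$ and $\int_{\mathbb T}N(\sqrt\psi Z)<0$. Since $d\ge2$, a small perturbation removes the zeros of $Z$ on $\mathbb T$. For hyperplanes in $S$,
$$\operatorname{Re}(i\psi w^2)\ge-N(\sqrt\psi Z).$$
The right side is continuous and has positive mean. It becomes positive everywhere after adding $\operatorname{Re}P_0(\zeta)$, for a suitable polynomial with $P_0(0)=0$. Take $P=i\psi w^2+P_0$.

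**A certificate exists in case (b).** Take $Z=(1+\zeta,\ i(1-\zeta))$. The line $x\cdot(\cos\theta,\sin\theta)=s$ then has coordinates $\zeta=e^{2i\theta}$ and $w=2se^{i\theta}$. Such coordinates are used in [9], and related duality arguments appear in [4, 9].

If no $P$ works, Hahn–Banach gives a probability measure $\mu$ on $S$ that annihilates $\zeta\mathbb C[\zeta,w]$. Lift $\mu$ to an even measure in $(\theta,s)$. Then
$$\int s^je^{i(j+2l)\theta}\,d\mu=0\qquad(j\ge0,\ l\ge1).$$
So $\theta$ is uniformly distributed. The $j$-th moment of the conditional measure $\mu_\theta$ is a homogeneous polynomial $p_j(\cos\theta,\sin\theta)$ of degree $j$, bounded by $C^j$.

The sum $\sum(-i)^jp_j/j!$ is entire of exponential type, equals $1$ at $0$, and is bounded by $1$ on $\mathbb R^2$. It is therefore the Fourier transform of a compactly supported distribution $f\ne0$, and $Rf$ is a multiple of $\mu$. By Helgason's support theorem [10], $\operatorname{supp}f\subset\Omega$. This contradicts (b).

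**A certificate gives stability.** Let $Z_z$ be the loop obtained from $Z$ by changing its end coefficients to $z$ and $\bar z$. After scaling $P$, we have $\operatorname{Re}P\ge1$ on $S$ for all loops $Z_z$ with $z$ in a small ball about $Z(0)$. We use $e^{-tP}$ as a Carleman damping factor. The mean value theorem in $\zeta$ gives, for $t\ge0$,
$$m_j(z):=\int f(x)(x\cdot z)^jdx=\int_{\mathbb T}\int f(x)(x\cdot Z_z)^je^{-tP(\zeta,\,x\cdot Z_z)}\,dx.$$

The inner integral is an integral of $Rf$ over the hyperplanes normal to $Z_z(\zeta)$. Split it into the parts over $S$ and $M$, and average over $z$ in the ball. For each $\zeta$, the normal direction then has a uniformly bounded density on the sphere. So the mean of $|m_j|$ over the ball is at most
$$C^{j+1}\big(e^{-t}\|f\|+e^{Ct}\|Rf\|_{L^2(M)}\big).$$
Optimizing in $t$ bounds this by $C^{j+1}\eta$, where $\eta=\|Rf\|_{L^2(M)}^\alpha\|f\|^{1-\alpha}$ and $\alpha>0$.

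Since $m_j$ is a homogeneous polynomial of degree $j$, it follows that $|m_j(z)|\le C^{j+1}\eta|z|^j$ on $\mathbb C^d$, with a larger $C$. Summing the Taylor series of $\hat f$ gives
$$|\hat f(\xi)|\le C\eta\,e^{C|\xi|}.\tag{7.1}$$
Splitting the frequencies at $|\xi|=\rho$ yields $\|f\|\le C\eta e^{C\rho}+\|f\|_{H^1}/\rho$. The choice $\rho=2\|f\|_{H^1}/\|f\|$ proves (1.2).

For (1.3), use the inversion formula $f=cR^*|D_s|^{d-1}Rf$ and the boundedness of $R^*|D_s|^{d-1}:L^2\to H^{(1-d)/2}$. For odd $d$ the formula is local, and (1.3) follows at once.

For even $d$ and $\rho\ge1$, put $f_\rho=\operatorname{erf}(|D|/\sqrt\rho)f$. By (7.1), $\|f-f_\rho\|\le C\eta e^{C\rho}$. The function $f_\rho$ is the back-projection of $Rf$ with the filter $r^{d-1}\operatorname{erf}(r/\sqrt\rho)$. Away from $s=0$, the kernel of this filter is a constant times $\partial_s^{d-1}(e^{-\rho s^2/4}/s)$. So the data on $S$ contribute $O(e^{-c\rho}\|f\|)$ on $G$, and
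$$\|f\|_{H^{(1-d)/2}(G)}\le C\big(\eta e^{C\rho}+\|Rf\|_{L^2(M)}+e^{-c\rho}\|f\|\big).$$
Optimizing in $\rho$ proves (1.3). ∎
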